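\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ww}{\wedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ppp}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}

\begin{document}

\title{A Necessary and Sufficient Condition for the\\
Peierls Construction on Curved Background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Sharan's covariant extended phase space, with Poincar\'e-Cartan form
$\Theta=(*p)\ww d\phi-H$, the bracket of two observables is found by adding
each in turn to $H$ and following the causal shift of the solution. We determine
exactly when this can be done for all observables. The fields are differential
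forms of any degrees, abelian gauge potentials included, $H$ is an arbitrary
smooth Hamiltonian, and space-time is globally hyperbolic. The shifted solutions
exist, are unique, and depend smoothly and causally on the couplings if and only
if an algebraic condition holds at each point: no plane wave grows in a causal
direction, and every real plane wave carries a timelike current. The bracket is
then a Poisson bracket. Positive energy is not needed, and the condition holds
on an open set of Hamiltonians which are not regularly hyperbolic.
\end{abstract}

\section{Introduction}

In mechanics any observable $B$ can be added to the Hamiltonian. The equations
for $H+\lambda B$ are ordinary differential equations, and on a bounded interval
of time a trajectory moves smoothly with $\lambda$. Peierls \cite{peierls}
obtained the Poisson bracket from this response.

For fields the perturbed equations may have no causal solution. In the formalism
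of Sharan \cite{sharan} the momentum of a scalar field is a 1-form $p$, the
Poincar\'e-Cartan (PC) form is $(*p)\ww d\phi-H$, and Peierls' construction is
the definition of the bracket. It is carried out there for a free scalar field in
Minkowski space and observables linear in $\phi$ or $p$. But an observable
quadratic in $p$ already changes the characteristics. Later treatments, which we
discuss in the last section, assume Green functions or give sufficient
conditions for them.

Here we find the condition which is both necessary and sufficient. The main
points are these.
\begin{enumerate}
\item We allow any finite number of form fields and any smooth $H$. Convexity,
Lorentz invariance and the existence of a Lagrangian are not assumed.
\item The Hessian of $H$ at a point defines plane waves with complex covectors
$\zeta$. A wave with real $\zeta$ carries a current. The \emph{wave condition}
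says that $\im\zeta$ is never causal and that each such current is timelike. The
current may point to the future or to the past.
\item A solution has a unique, smooth and causal response to every finite set of
observables \emph{if and only if} the wave condition holds along it
(Theorem \ref{main}). The response is an exact solution of the nonlinear
equations. The characteristic cones may cross and change multiplicity.
\item Under the same condition the observables generate a Poisson algebra.
\item There is an open set of Hamiltonians for three scalar fields which satisfy
the condition and are not regularly hyperbolic in Christodoulou's sense. On the
other hand, a scalar field and a ghost with the same light cone do not satisfy
it, although their equations have Green functions.
\end{enumerate}

Section 2 recalls the fact from mechanics on which the argument is modelled.
Section 3 gives the field equations, and section 4 studies plane waves and their
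currents. The theorem is proved in section 5, which also contains the examples.
Section 6 compares the result with earlier work. Two technical steps are left to
the appendices.

\section{Definite modes in Classical Mechanics}

A linear Hamiltonian system can be written $\dot U=i\A U$, where $\A$ is
Hermitian for the indefinite form $q$ given by $i$ times the symplectic form. In
the theory of Krein, Gelfand and Lidskii \cite{krein}, stability survives all
small changes of the Hamiltonian exactly when $q(U,U)\neq0$ for every mode $U$.
We need one half of this, with parameters.

Let $q$ be a Hermitian form on a finite dimensional space, and let
$q(\A U,\tilde U)=q(U,\A\tilde U)$. Suppose $q(U,U)\neq0$ for all eigenvectors.
If $\A U=sU$ then $(s-\bar s)q(U,U)=0$, so $s$ is real. If also
$U=(\A-s)\tilde U$ then $q(U,U)=q((\A-s)U,\tilde U)=0$, so there are no Jordan
blocks. The eigenspaces are $q$-orthogonal and $q$ is definite on each. Let
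$\Pi_\pm$ be the sum of the spectral projections on which $\pm q>0$. Then $\A$ is
Hermitian for the positive form $q(U,(\Pi_+-\Pi_-)\tilde U)$.

Now let $\A$ and $q$ depend smoothly on parameters. Draw small circles around
the distinct eigenvalues at one parameter value. The corresponding Riesz
projections are smooth nearby, and $q$ keeps its sign on their ranges. So
$\Pi_\pm$ are smooth even where eigenvalues cross. We have shown:

\begin{prop}\label{kr}
If $\A$ is Hermitian for $q$ and no eigenvector has $q(U,U)=0$, then $\A$ is
Hermitian for a positive inner product which depends smoothly on parameters.
\end{prop}

\section{Form fields}

\subsection{Extended phase space}

Let $M$ be an oriented four-dimensional space-time. Each field $\phi$ is a real
form of some degree $r\le3$. In place of its momentum $p$ we use the
$(3-r)$-form $\pi=*p$. The extended phase space (EPS) is the bundle over $M$ of
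the values of finitely many such pairs, and the PC form is
\[ \Theta=\sum\pi\ww d\phi-H . \]
Here $H$ is a 4-form on $M$ depending smoothly on the point of the EPS. All
sections are smooth.

Some of the $\phi$'s may be declared \emph{gauge potentials}. This means that
neither $H$ nor any observable depends on them. We write $\Phi=(\Phi^a)$ for the
list of all the $\phi$'s and $\pi$'s, $\hat a$ for the index paired with $a$, and
$z=(z^a)$ for the list with the gauge potentials left out. If there are none,
$z=\Phi$. The values of $z$ form a vector bundle $Z$. Lists $w=(w_a)$ of forms of
the complementary degrees form a bundle $Z^*$, paired with $Z$ by
$z\ww w=\sum_a z^a\ww w_a$. Other operations on lists act entry by entry, and a
volume form identifies 4-forms with numbers where needed.

The derivative of $H$ along the fibre is $H'(z)\in Z^*$, and we give it zero
entries for the gauge potentials. The Hessian $h=H''(z):Z\to Z^*$ is symmetric:
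\[ h(u,v):=u\ww hv=v\ww hu .\]
For an $r$-form $\eta$, the form $\pi\ww d\eta$ differs by an exact form from
$(-1)^rd\pi\ww\eta=\eta\ww d\pi$. So the action $\int\Theta$ is stationary when
\begin{equation}\label{fe}
D\Phi=H'(z),\qquad (D\Phi)_a:=d\Phi^{\hat a}.
\end{equation}
For the scalar Hamiltonian of \cite{sharan} these are $d\phi=p$ and
$d{*p}=m^2\phi(*1)$. The linearized operator
\[ P=D-h \]
is the Hessian of the action. Hence $\int v\ww Pu=\int u\ww Pv$ whenever the
supports of $u$ and $v$ have compact intersection.

The background metric, which we call $g_0$, now occurs only inside $H$. A
perturbation can push a speed of propagation slightly above that of $g_0$. We
therefore measure causality with a metric $g$ which is allowed to differ from
$g_0$. It is any globally hyperbolic metric of signature $(-+++)$. Unless we say
otherwise, $\la\,,\ra$, $J^\pm$, `timelike' and `causal' refer to $g$, and causal
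vectors and covectors are non-zero. We fix a splitting $M=\R\times\Sigma$ whose
levels of $t$ are spacelike Cauchy surfaces \cite{bs}, and put $M_T=\{t<T\}$.

\subsection{Absorbing the constraints}\label{absorb}

Put $\Psi=(z,w)$ with $w=H'(z)$. Equation (\ref{fe}) implies
\begin{equation}\label{cl}
dz^a=w_{\hat a},\qquad dw_a=0,
\end{equation}
which we abbreviate as $d\Psi=N\Psi$. This system for $z$ is overdetermined. For
each entry of $\Psi$, of degree $r$ say, we introduce an auxiliary form
$\chi=\chi_{r+2}+\chi_{r+4}$, where subscripts are degrees and forms of degree
above four are zero. With $\delta=g^{\mu\nu}\iota_\mu\nabla_\nu$ the
codifferential, consider the first order system for $(z,\chi)$
\begin{equation}\label{ext}
d\Psi+(d+\delta)\chi=N\Psi .
\end{equation}
A solution of (\ref{cl}) solves (\ref{ext}) with $\chi=0$.

Conversely, take a solution of (\ref{ext}) on $M_T$ with $\chi=0$ at early
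times. For an entry $w_a$ the equations are
\[ dw_a+\delta\chi_{r+2}=0,\qquad d\chi_{r+2}+\delta\chi_{r+4}=0,\]
and $d\chi_{r+4}=0$ by degree. Applying $d$ to both equations and $\delta$ to the
second gives $\Box\chi=0$, where $\Box=d\delta+\delta d$ is the wave operator. So
this $\chi$ vanishes and $dw_a=0$. The same argument now applies to the entries
$z^a$, because their right hand sides are closed. Thus,
\begin{quote}\em
a solution of (\ref{ext}) with $\chi=0$ at early times has $\chi=0$ throughout,
and solves (\ref{cl}).
\end{quote}
This argument does not depend on how $w$ is expressed in terms of $z$.

\section{Currents of plane waves}

\subsection{The wave condition}

Fix a point of $M$ and a real symmetric $h$ there. The terms with derivatives in
the linearization of (\ref{cl}) suggest a definition. A \emph{plane wave} with
complex covector $\zeta\ne0$ is a non-zero $u\in Z\otimes\mathbb C$ such that
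\begin{equation}\label{pw}
\zeta\ww u=0,\qquad \zeta\ww hu=0 .
\end{equation}
The first equation says that $u$ belongs to $Z_\zeta$, the space of lists
$\zeta\ww\alpha$. The second says that $h(v,u)=0$ for all $v\in Z_\zeta$. So the
plane waves make up the kernel of the restriction of the form $h$ to $Z_\zeta$.
Multiplying $\zeta$ by a non-zero complex number does not change them.

We call a wave $u=\zeta\ww\alpha$ \emph{real} if $\zeta$ is real, and define its
\emph{current} to be the 3-form
\begin{equation}\label{cur}
j=\re\,(\bar\alpha\ww hu).
\end{equation}
By (\ref{pw}) it is independent of the choice of $\alpha$. For a real covector
$\tau$ and $u_s=(\zeta+s\tau)\ww\alpha$ we have
\begin{equation}\label{der}
2\,\tau\ww j=\frac{d}{ds}\Big|_{s=0}h(\bar u_s,u_s).
\end{equation}
This is the form taken here by the wave action current \cite{whitham}, the
Noether current of a change of phase. We call $j$ timelike if its dual vector is
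timelike, that is, if $\tau\ww j\neq0$ for all causal $\tau$.

The \emph{wave condition} (W) on $h$ has two parts.
\begin{quote}\em
(W1) No plane wave has $\im\zeta$ causal.

(W2) Every real plane wave has a timelike current.
\end{quote}
It does not involve the time orientation.

The condition is open in $h$ and in the point of $M$. To see this, note that for
any plane wave
\[ h(\bar u,u)=\bar\zeta\ww\bar\alpha\ww hu=-2i\,\im\zeta\ww\bar\alpha\ww hu .\]
The left side is real, so
\begin{equation}\label{cons}
\im\zeta\ww\re\,(\bar\alpha\ww hu)=0 .
\end{equation}
Take a convergent sequence of points and Hessians violating (W). Normalize the
offending $\zeta$ and $u$ and pass to a convergent subsequence. We can use
$\alpha=\iota_eu/\zeta(e)$ for a fixed vector $e$. A limit of currents which are
not timelike is not timelike. A limit of waves with causal $\im\zeta$ either has
causal $\im\zeta$ or is real. In the second case (\ref{cons}) gives
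$\tau\ww j=0$ for a causal limit $\tau$ of $\im\zeta/|\im\zeta|$. So the limit
violates (W) too.

\subsection{When the condition holds}

We call a first order system with principal symbol $L(\zeta)$
\emph{symmetrizable} if, for every timelike $\tau$, the map $L(\tau)$ is
invertible and $L(\tau)^{-1}L(k)$ is Hermitian for a positive inner product. The
inner product must be homogeneous of degree zero in $k$, and smooth in $\tau$, in
$k\notin\R\tau$, and in the variables on which $L$ depends.

\begin{prop}\label{sym}
The system (\ref{ext}) is symmetrizable wherever (W) holds.
\end{prop}

\begin{proof}
We may take $\la\tau,\tau\ra=-1$, $\la k,\tau\ra=0$ and $\la k,k\ra=1$. Split
each form as $\omega=\omega'+\tau\ww\omega''$ with $\omega',\omega''$ spatial,
that is, annihilated by $\iota_\tau$. For $u\in Z$ and $w=hu$ put
\[ U=(u',w'),\qquad V=(u'',w'').\]
If $U=0$ then $u=0$, since otherwise $u$ is a plane wave with covector $i\tau$.
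As $\binom3r+\binom3{4-r}=\binom4r$, the map $u\mapsto U$ is a bijection. So $V$
is a linear function of $U$, and we can replace $(u,\chi)$ by
\[ Y=U+\chi'+\chi'' .\]
An entry of $Y$ is an arbitrary spatial form with degrees at least $r$, where $r$
is the degree of that entry of $\Psi$.

Put $\Gamma=k\ww{}+\iota_k$. The symbol of (\ref{ext}) at $\zeta=k+s\tau$ is
\[
(k\ww U+\Gamma\chi'-s\chi'')+\tau\ww\big(s(U+\chi')-k\ww V-\Gamma\chi''\big).
\]
The two brackets have degrees of opposite parity, so nothing is lost by
subtracting the first from the second. The result is $(s-\A)Y$, where
\begin{equation}\label{A}
\A Y=k\ww V+\Gamma Y-\iota_kU .
\end{equation}
Thus $L(\tau)$ is invertible, and it remains to symmetrize $\A$.

The subspace $\C=\{\chi=0,\ k\ww U=0\}$ is invariant, with $\A U=k\ww V$. The
subspace $\{\iota_kU=0\}$ is complementary to $\C$ and is preserved by $\Gamma$,
and on it $\A=\Gamma$ modulo $\C$. On spatial forms $\Gamma$ is symmetric and
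$\Gamma^2=1$. So on the quotient by $\C$ the map $\A$ is Hermitian for a smooth
positive inner product, and its eigenvalues are $\pm1$.

An eigenvector in $\C$ with eigenvalue $s$ is the same thing as a plane wave with
covector $\zeta=k+s\tau$. By (W1), $s$ is real. Also $|s|<1$, since otherwise
$\zeta$ is causal and the covector $i\zeta$ violates (W1). For $U\in\C$ write
$u'=k\ww\beta$ with $\beta$ spatial, and define
\[ q(U,\tilde U)=\tfrac12\,\tau\ww(\bar\beta\ww\tilde w'+\tilde\beta\ww\bar w').\]
This Hermitian form is well defined because $k\ww w'=k\ww\tilde w'=0$. For an
eigenvector we can take $\beta=\alpha'$, and then $q(U,U)=\tau\ww j\neq0$ by
(W2). For real $U,\tilde U\in\C$, with a sum over entries understood and $r$ the
degree of the entry of $u$,
\begin{align*}
2q(\A U,\tilde U)&=\tau\ww\big(u''\ww\tilde w'-(-1)^r\tilde u'\ww w''\big),\\
u\ww\tilde w&=\tau\ww\big(u''\ww\tilde w'+(-1)^ru'\ww\tilde w''\big).
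\end{align*}
Therefore
\[ 2q(\A U,\tilde U)-2q(U,\A\tilde U)=u\ww h\tilde u-\tilde u\ww hu=0 .\]
Proposition \ref{kr} now gives a smooth symmetrizer on $\C$.

The spectra on $\C$ and on the quotient are disjoint, so the spectral projection
$\Pi$ onto $\C$ is smooth. The isomorphism $Y\mapsto(\Pi Y,\ Y\bmod\C)$ makes
$\A$ block diagonal, and the sum of the two inner products symmetrizes it.
\end{proof}

\subsection{When the condition fails}

Call $h$ \emph{unstable} if it has a plane wave with $\im\zeta$ timelike, and
some non-zero covector carries no plane wave.

\begin{prop}\label{unst}
If $h$ violates (W), it is a limit of unstable real symmetric forms.
\end{prop}

\begin{proof}
We make finitely many changes of $h$, each arbitrarily small. For real $u\ne0$
let $b_u$ denote a positive semidefinite form on $Z$ with kernel $\R u$.

There is a causal $\tau$, and either a wave with $\im\zeta=\tau$ or a real wave
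with $\tau\ww j=0$. A linear map $S$ of the cotangent space acts on forms, and it
carries the waves and currents of $h$ to those of the symmetric map $ShS^{-1}$.
Taking $S$ near the identity, we may assume $\tau$ timelike.

Consider the case of a real wave. The current of $u_1+iu_2$ is the sum of the
currents of $u_1$ and $u_2$. So the quadratic form $\tau\ww j$ is not definite on
real amplitudes, and we may take $u=\zeta\ww\alpha$ with $\alpha$ real. Adding a
small non-zero multiple of $b_u$ to $h$ does not change $hu$ or $j$, and it
reduces the kernel of $h$ on $Z_\zeta$ to the line of $u$. Choose a real basis
$\zeta\ww\alpha_i$ of $Z_\zeta$ with $\alpha_1=\alpha$, and a positive definite
form $b$. Let $\Delta(s,\lambda)$ be the determinant of $h+\lambda b$ on
$Z_{\zeta+s\tau}$ in the basis $(\zeta+s\tau)\ww\alpha_i$. At the origin the
first row and column vanish and the remaining minor $\kappa$ does not. By
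(\ref{der}), at the origin
\[ \Delta=0,\qquad \ppp_s\Delta=2\kappa\,\tau\ww j=0,\qquad
\ppp_\lambda\Delta=\kappa\,b(u,u)\ne0 .\]
So the zeros of $\Delta$ form a graph $\lambda=\Lambda(s)$, with $\Lambda$
holomorphic and $\Lambda(0)=\Lambda'(0)=0$. Either $\Lambda\equiv0$, or the set
where $\Lambda$ is real contains at least two distinct curves through $0$. In
both cases $\Lambda(s)$ is real for some arbitrarily small non-real $s$. Then
$h+\Lambda(s)b$ has a wave with covector $\zeta+s\tau$.

We may thus assume that $h$ has a wave with timelike $\im\zeta$. If $h$ is not
unstable, every covector carries a wave. Take a real amplitude $u$ for the
covector $\tau$. The entries of $u$ have degree at most three, so
$\eta\ww u\ne0$ for some real covector $\eta$, and $b_u$ is definite on $Z_\eta$.
For small $\epsilon\neq0$ the form $h+\epsilon b_u$ has no wave with covector
$\eta$, while $u$ is still a wave with covector $i\tau$.
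\end{proof}

\section{Observables and Peierls bracket}

\subsection{The criterion}

As in \cite{sharan}, an \emph{observable} is a 4-form $B(x,z)$ of the same kind
as $H$, and we use the same letter for its integral. We take its support in $M$
to be compact. Write $\lambda\cdot B=\sum\lambda_iB_i$.

A solution $\sigma$ of (\ref{fe}) on $M$ is \emph{perturbable} if, for every $T$
and every finite set of observables $B_i$ supported in $M_T$, the following hold
for $\lambda$ in some neighbourhood of zero.
\begin{enumerate}
\item[(P1)] The equations for $H+\lambda\cdot B$ have a solution $\sigma_\lambda$
on $M_T$ which equals $\sigma$ outside $J^+(\bigcup\supp B_i)$. Any two such
solutions have the same $z$.
\item[(P2)] The $\sigma_\lambda$ can be chosen smooth in $(\lambda,x)$, with
$\ppp\sigma_\lambda/\ppp\lambda_i$ supported in $J^+(\supp B_i)$.
\end{enumerate}
This is Peierls' construction, applied to several observables at once. It gives
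the change $D_BA$ of $A$ due to $B$ as the derivative of $A(\sigma_\lambda)$ at
$\lambda=0$, and the bracket is $[A,B]=D_BA-D_AB$.

\begin{thm}\label{main}
For any Hamiltonian $H$ and any globally hyperbolic $g$, a solution $\sigma$ is
perturbable if and only if the Hessian of $H$ satisfies (W) at every point of
$\sigma$.
\end{thm}

\subsection{Sufficiency}\label{suff}

Let $K=\bigcup\supp B_i$, and form (\ref{ext}) with
$w=(H+\lambda\cdot B)'(z)$. Since (W) is open, Proposition \ref{sym} shows that
over any compact set this system is symmetrizable for $z$ near $\sigma$ and
$\lambda$ small. It is solved by $\sigma$, with $\chi=0$, when $\lambda=0$, and
outside $K$ for every $\lambda$. Proposition \ref{pde} of Appendix A gives a
unique solution $(z_\lambda,\chi_\lambda)$ on $M_T$ agreeing with this one
outside $J^+(K)$. It has the smoothness and the supports required in (P2). By
section \ref{absorb}, $\chi_\lambda=0$ and (\ref{cl}) holds.

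It remains to supply each gauge potential $\Phi^a$. The form
$\omega=w_{\hat a}(\lambda)-w_{\hat a}(0)$ is closed and supported in $J^+(K)$.
Let $E_+$ be the retarded Green operator of $\Box$, which acts on such forms
\cite{baer} and commutes with $d$. Then $d\delta E_+\omega=\omega$. So we add
$\delta E_+\omega$ to the unperturbed potential, and this respects (P2). Every
solution of (\ref{fe}) solves (\ref{ext}) with $\chi=0$, which gives the
uniqueness in (P1).

\subsection{Necessity}

Suppose $\sigma$ is perturbable and (W) fails at $x_0$. We derive an inequality
from the first assumption and contradict it with the second.

Take $t(x_0)<T'<T$. Let $B_1,\dots,B_n$ be observables supported in $M_T$ and
quadratic in $z-z(\sigma)$, whose Hessians at $x_0$ span all symmetric forms.
Then $\sigma$ solves the equations for every $H+\lambda\cdot B$. Call the
linearized operator $P_\lambda$. By Proposition \ref{unst} there is a sequence of
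values $\lambda\to0$ for which the Hessian at $x_0$ is unstable.

Let $\mathcal S$ be the Fr\'echet space of sections of $Z^*$ supported in the
compact set $J^+(x_0)\cap\{t\le T'\}$. Given $f\in\mathcal S$, adjoin the
observable $B_0=z\ww f$. At $\lambda_0=0$ the perturbed solution has the same $z$
as $\sigma$, by (P1). Its derivative $u$ in $\lambda_0$ therefore satisfies, by
(P2),
\begin{equation}\label{lin}
P_\lambda u=f\ \text{ on }M_T,\qquad \supp u\subset J^+(x_0).
\end{equation}
This holds for all small $\lambda$, how small depending on $f$.

For fixed $\lambda$ the smooth pairs $(u,f)$ satisfying (\ref{lin}) form a
Fr\'echet space. As $\lambda$ runs through our sequence, the projections of these
spaces cover $\mathcal S$. By Baire's theorem one projection has image of the
second category, so it is surjective and open \cite[Theorem 2.11]{rudin}. Fix
this $\lambda$, and from now on write $P=D-h$ for $P_\lambda$. Let $Q\subset M_T$
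be a compact neighbourhood of $x_0$. By openness there are $m$ and $C$ such that
each $f$ has a solution with $\sup_Q|u|\le C\|f\|_{C^m}$. For $v$ supported in
$Q$ we have $\int v\ww f=\int u\ww Pv$, and hence
\begin{equation}\label{est}
\Big|\int v\ww f\Big|\le C'\,\|f\|_{C^m}\sup_{J^+(x_0)}|Pv| .
\end{equation}
This extends to complex $v$ and $f$.

Now $h(x_0)$ has a plane wave $u_0$ with $\im\zeta$ timelike. Changing the sign of
$\zeta$ if necessary, $\im\zeta$ is positive on future causal vectors. In
coordinates centred at $x_0$, and for $Q$ small, there is $c>0$ with
\begin{equation}\label{dec}
\im\zeta\cdot x\ge c|x|\qquad\text{on }Q\cap J^+(x_0).
\end{equation}
Let $\PP$ be the space of lists of forms whose components are polynomials in $y$
times $e^{i\zeta\cdot y}$. Let $h_l(y)$ be the term of degree $l$ in the Taylor
series of $h$. Appendix B shows, using that $h(x_0)$ is unstable, that there are
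$v_0=u_0e^{i\zeta\cdot y}$ and $v_1,v_2,\ldots\in\PP$ with
\begin{equation}\label{rec}
Dv_0=0,\qquad Dv_{l+1}=w_l:=h_0v_l+h_1v_{l-1}+\dots+h_lv_0 .
\end{equation}
Let $\theta$ be a cutoff supported in $Q$ and equal to one near $x_0$. In terms of
components, put
\[ v(x)=\theta(x)\sum_{l=0}^{m+5}\epsilon^l\,v_l(x/\epsilon).\]
By (\ref{rec}) and Taylor's theorem, the terms of $Pv$ in which $\theta$ is not
differentiated are bounded by $\epsilon^{m+5}|e^{i\zeta\cdot y}|$ times a
polynomial in $|y|$, where $y=x/\epsilon$. By (\ref{dec}) they are
$O(\epsilon^{m+5})$ on $J^+(x_0)$, and the other terms are exponentially small
there.

Choose $f_0$ with compact support in the open future cone of $g(x_0)$ and
$\int v_0\ww f_0\ne0$. For small $\epsilon$ the source with components
$f(x)=f_0(x/\epsilon)$ belongs to $\mathcal S$, and
$\|f\|_{C^m}=O(\epsilon^{-m})$. The left side of (\ref{est}) is asymptotic to a
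non-zero multiple of $\epsilon^4$, while the right side is $O(\epsilon^5)$. This
contradiction completes the proof of Theorem \ref{main}.

\subsection{The Poisson algebra}

Let $\mathcal O\subset Z$ be the open set where (W) holds, and let $z$ be any
section of $\mathcal O$, not necessarily a solution. Repeat section \ref{suff}
for the linear system with $\Psi=(u,hu+f)$, in both time orientations. For every
compactly supported section $f$ of $Z^*$ this gives
\[ PG_\pm f=f,\qquad \supp G_\pm f\subset J^\pm(\supp f).\]
The $Z$-components of $G_\pm f$ are unique, and $G_\pm f$ is smooth in any
parameters on which $z$ and $f$ depend smoothly.

Let $\mathcal F$ be the algebra of functionals $A$ on sections of $\mathcal O$
which have a smooth gradient $A'$ supported in a fixed compact set. By this we
mean that, for every smooth finite dimensional family $z_\lambda$, both
$A(z_\lambda)$ and $A'(z_\lambda)(x)$ are smooth and
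$\ppp_\lambda A=\int\ppp_\lambda z\ww A'$. All observables belong to
$\mathcal F$. Put $X_A^\pm=G_\pm A'$ and $X_A=X_A^+-X_A^-$, so that $PX_A=0$. The
symmetry of $P$ gives
\[ \int X_B^\pm\ww A'=\int X_B^\pm\ww PX_A^\mp=\int X_A^\mp\ww B' .\]
For observables $D_BA=\int X^+_B\ww A'$, and so
\begin{equation}\label{br}
[A,B]=\int X_B\ww A'=-[B,A].
\end{equation}
We use (\ref{br}) as the definition on all of $\mathcal F$. It is a derivation in
each argument.

The rest is the usual calculation \cite{dewitt,bfr}. For fixed $f$, a variation
$u$ of $z$ gives $P\,\ppp_u(G_\pm f)=(\ppp_uh)G_\pm f$. Pairing this with
$X_A^\mp$ we find
\begin{align}\label{var}
\ppp_u[A,B]={}&A''(u,X_B)-B''(u,X_A)\nonumber\\
&+\int H'''(u,X_A^-,X_B^+)-\int H'''(u,X_A^+,X_B^-).
\end{align}
Here $A''(u,v)=\int v\ww\ppp_uA'=\int u\ww\ppp_vA'$ by equality of mixed
derivatives, and $v$ may be cut off away from the support of $A'$. The last two
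integrands have compact support by global hyperbolicity. So (\ref{var}) displays
a smooth gradient, and $[A,B]\in\mathcal F$.

Put $u=X_C$ and sum over cyclic permutations of $A,B,C$. The second derivatives
cancel in pairs. If we label the other terms by the signs on $X_A,X_B,X_C$, they
are the cyclic sum of
\[ ({-}{+}{+})-({+}{-}{+})+({+}{-}{-})-({-}{+}{-}),\]
which is zero. Thus,
\begin{quote}\em
$\mathcal F$ is a Poisson algebra under the Peierls bracket.
\end{quote}

Causality with respect to the background itself can also be recovered. Let $g_0$
be globally hyperbolic. Suppose that along $\sigma$ no wave has $g_0$-timelike
$\im\zeta$, and that every real wave has a $g_0$-causal current. Then (W) holds
for every $g$ with strictly wider light cones, and such a $g$ can be taken
globally hyperbolic \cite{bm}. Near any point, a $g_0$-spacelike hypersurface is
spacelike for some wider metric. So the linearization of (\ref{cl}) has local
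uniqueness across it, and the argument for (\ref{dod}) in Appendix A applies with
$g_0$. Hence $[A,B]$ vanishes at $\sigma$ for observables which are spacelike
separated for $g_0$.

\subsection{Examples}

\paragraph{Standard fields.} With the inner product and star of $g_0$, let
\[ H=\tfrac12\sum_a\mu_a\la z^a,z^a\ra(*1),\qquad\mu_a>0 .\]
This includes the scalar field of \cite{sharan} and the Proca and Maxwell fields.
Equations (\ref{pw}) become $\zeta\ww u=0=\iota_\zeta u$, so
$\la\zeta,\zeta\ra=0$ and $\im\zeta$ is not timelike. For real $\zeta$ we can
build $\alpha$ from two spacelike covectors orthogonal to $\zeta$. Then
\[ \tau\ww j=\la\tau,\zeta\ra\sum_a\mu_a\la\bar\alpha^a,\alpha^a\ra(*1),\]
and the current is a non-zero null vector. So (W) holds for every wider $g$, and
the bracket is causal for $g_0$.

By (\ref{der}), the condition depends only on the restrictions of $h$ to the
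spaces $Z_\zeta$. These have no 0-form entries, so the $\mu_a$ may depend on the
scalar fields and any potential for them may be added. We may also add terms
$\gamma\ww z^a\ww z^b$ with external forms $\gamma$, since they vanish on
$Z_\zeta$. These include the minimal coupling and an arbitrary magnetic moment
for a charged Proca field, for which Green functions were obtained in \cite{fk}.

\paragraph{Several cones.} Let $g$ be the Minkowski metric and
$H=\sum\varepsilon_aH_a$ with $\varepsilon_a=\pm1$. Here $H_a$ is the free scalar
Hamiltonian for the constant inverse metric
\[ \gamma_a(\zeta,\zeta)=-(\zeta_0+{\bf v}_a\cdot{\bf k})^2+c_a^2|{\bf k}|^2,
\qquad \zeta=(\zeta_0,{\bf k}),\]
with $c_a>0$ and $|{\bf v}_a|+c_a<1$. By the previous example (W1) holds. The
real waves of field $a$ have $\zeta_0=-{\bf v}_a\cdot{\bf k}\pm c_a|{\bf k}|$.
Their currents are timelike, with time component of sign $\mp\varepsilon_a$.
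Currents of different fields with the same $\zeta$ add. So (W) holds exactly when
no two sheets of opposite sign meet.

For a field and a ghost with ${\bf v}_1={\bf v}_2=0$ this means $c_1\ne c_2$. If
$c_1=c_2$, some wave has zero current. Then no solution is perturbable, for any
choice of $g$, although the unperturbed equations are two Klein-Gordon equations.

Finally take three fields with $\varepsilon_a=1$ and $c_a=0.4$. Put the
${\bf v}_a$ at the corners of an equilateral triangle, with $|{\bf v}_a|=0.45$.
Sheets of opposite sign could meet only if $|{\bf v}_a-{\bf v}_b|\ge0.8$. The
side is $0.45\sqrt3<0.8$, so (W) holds. But the three closed balls of radius
$0.4$ about the ${\bf v}_a$ have no common point. Every vector $X\neq0$ is
therefore spacelike for one of the three metrics, and that $\gamma_a$ takes both
signs on the covectors annihilating $X$. Regular hyperbolicity \cite{chr}
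requires an $X$ for which the symbol of the second order equations is definite on
these covectors, so it fails. The directions of $X$ form a compact set, so this
failure persists under small changes of $h$, as does (W). Theorem \ref{main} thus
covers all sufficiently weak couplings of the three fields, nonlinear derivative
couplings included, and none of these theories is regularly hyperbolic.

\section{Discussion and conclusion}

The construction of the bracket goes back to Peierls \cite{peierls} and DeWitt
\cite{dewitt}. Forger and Romero \cite{fr} placed it in the multisymplectic
formalism and proved that it is the Poisson bracket of covariant phase space. The
notion of hyperbolicity they propose for this purpose is that of Christodoulou
\cite{chr}. Khavkine \cite{kh} extended their argument to constraints and gauge
symmetries, assuming an associated system with Green functions. Brunetti,
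Fredenhagen and Ribeiro \cite{bfr} constructed the Poisson algebra of a nonlinear
scalar field with normally hyperbolic linearization. Green functions are known
for normally hyperbolic and symmetric hyperbolic systems \cite{baer}, and Fewster
and Klein \cite{fk} obtained them for several linear coupled Proca theories. All
these are sufficient conditions. Strong hyperbolicity of a given system has
algebraic characterizations for frozen coefficients \cite{met,ah}, but with
variable coefficients some regularity of the symmetrizer is needed as well.

What is new here is the equivalence in Theorem \ref{main}, for arbitrary
Hamiltonians and form degrees. One pointwise condition supplies a smooth
symmetrizer and is also forced by the existence of the perturbed solutions.

Several ideas in the proof are borrowed. The sign of a mode, and the instability
which follows when opposite signs meet, come from \cite{krein}. The auxiliary
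forms in (\ref{ext}) are a version of divergence cleaning \cite{munz,arh}.
Kov\'acs and Reall \cite{kr} proved well-posedness of weakly coupled Lovelock and
Horndeski theories by moving the unphysical modes to separate cones and
symmetrizing the physical modes with a definite Hermitian form. Proposition
\ref{sym} follows that strategy, with (W) in place of weak coupling. The proof of
necessity is of the type introduced by Lax and Mizohata \cite{lm}, combined with
the category and duality argument used by H\"ormander for equations without
solutions \cite{horm}. The calculation giving the Jacobi identity is standard.

The theorem concerns the response to all observables. It does not say that a
particular $H$ violating (W) has no Green functions. A field and a ghost coupled
only through a potential have a well-posed Cauchy problem, as Golovnev has
emphasized \cite{gol}. Our example shows that causal solvability is lost under
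some arbitrarily small couplings quadratic in the momenta, unless the cones are
separated.

We have not treated dynamical non-abelian gauge fields or gravity. There gauge
invariance restricts the Hessians of the allowed observables, so Proposition
\ref{unst} cannot be used as it stands.

\appendix

\section{Symmetrizable systems on $M$}

\begin{prop}\label{pde}
Consider a system $L^\mu(x,Y,\lambda)\ppp_\mu Y=F(x,Y,\lambda)$ with smooth
coefficients, for sections of a vector bundle over $M$. Let $Y_0$ solve it for
$\lambda=0$, and outside a compact set $K$ for all $\lambda$. Suppose it is
symmetrizable in a neighbourhood of $Y=Y_0$, $\lambda=0$.

Then for each $T$ and small $\lambda$ there is exactly one solution $Y_\lambda$
on $M_T$ equal to $Y_0$ outside $J^+(K)$. It is smooth in $(\lambda,x)$. If
$\lambda_i$ enters the coefficients only over a compact set $K_i$, then
$\ppp Y_\lambda/\ppp\lambda_i$ is supported in $J^+(K_i)$. For a symmetrizable
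linear system with a compactly supported source, the retarded solution exists on
all of $M$ and is smooth in parameters.
\end{prop}

We use the standard theory on $[t_1,t_2]\times\R^3$ for systems with a smooth
symmetrizer in the direction $dt$, and coefficients independent of position at
large distances \cite[\S5.2]{taylor}, \cite[Ch.~7]{metbook}. A linear system has
a unique solution for given data and source, with energy estimates in every
Sobolev space $H^m$. A quasilinear system has a unique local solution in $H^m$
for $m\ge3$, with such estimates. This solution continues, and keeps the
regularity of its data, while it is bounded in $C^1$ and its values stay in a
compact subset of the symmetrizable region.

Suppose zero is a solution for $\lambda=0$. Gronwall's inequality in
$H^3\subset C^1$ then gives existence on all of $[t_1,t_2]$ for small data and
small $\lambda$. Difference quotients in $\lambda$ satisfy linear systems with
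the same principal part, and the estimates applied to them repeatedly give smooth
dependence on $\lambda$. It remains to pass from $\R^3$ to $M$.

\paragraph{Local uniqueness.} Let $u$ solve a homogeneous linear symmetrizable
system near a point, and vanish on the past side of a spacelike hypersurface
through it. Take coordinates centred there in which the hypersurface is $x^0=0$.
The levels of $x^0+|{\bf x}|^2$ are spacelike near the origin, and $u$ has small
compact support on each of the low ones. Extend the coefficients to $\R^3$ by
composing them with a smooth map into the chart which is the identity near the
origin and constant far away. This preserves the symmetrizer. The energy estimate
gives $u=0$ near the origin.

\paragraph{Domain of dependence.} If $u$ solves the homogeneous system near
$J^-(x)$, we claim that
\begin{equation}\label{dod}
\supp u\cap J^-(x)\ \text{is empty whenever it is compact.}
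\end{equation}
Otherwise let $y$ minimize $t$ on this set, so that $\supp u\cap J^-(y)=\{y\}$.
Let $Q$ be a small compact neighbourhood of $y$. For $y'$ slightly in the
timelike future of $y$, the compact set $\supp u\cap J^-(y')\cap Q$ misses
$\ppp Q$, because the causal relation is closed. The Lorentzian distance to $y'$
has a positive maximum on this set. Near a point where it is attained, the level
set of the distance is a smooth spacelike hypersurface, and $u$ vanishes on its
past side. This contradicts local uniqueness.

The difference of two solutions of a quasilinear system satisfies a homogeneous
linear system whose principal part is evaluated on either one of them. So
(\ref{dod}) applies to the difference as soon as one solution lies in the
symmetrizable region.

\paragraph{Existence.} The set $J^+(K)\cap\{t\le T\}$ is compact. Cover its
projection to $\Sigma$ by finitely many coordinate balls, each inside a larger
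concentric one. Choose a time step so short that, within one step, the past of
any point over a small ball stays over the larger ball.

Start with $Y_\lambda=Y_0$ before $K$, and suppose $Y_\lambda$ is known up to
some level. In each chart write the system for $Y-Y_0$. Keep it unchanged over
the larger ball, extend the coefficients as above, and cut off the data and the
right hand side. The data are smooth in $\lambda$ and vanish at $\lambda=0$, so
for small $\lambda$ the solution exists for the whole step. By (\ref{dod}) these
solutions agree over the intersections of the small balls, and equal $Y_0$
outside $J^+(K)$. They therefore continue $Y_\lambda$ by one step, and finitely
many steps reach $T$. In the linear case no smallness is used and $T$ is
arbitrary.

Uniqueness follows from (\ref{dod}). So does the support of
$\ppp Y_\lambda/\ppp\lambda_i$, which vanishes at early times and solves the
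linearized system with a source in $K_i$.

\section{Solution of the recursion (\ref{rec})}

Choose a constant vector $e$ with $\zeta(e)\ne0$. On $\PP$ the derivative
$\ppp_e=d\iota_e+\iota_ed$ is invertible and commutes with $d$ and $\iota_e$.
Hence in $\PP$ every closed form is exact, and a closed form annihilated by
$\iota_e$ is zero.

We first show that for each $Z^*$-valued $R\in\PP$ there is $\beta\in\PP$, with
$d\beta$ taking values in $Z$, such that
\begin{equation}\label{sol}
d(h_0\,d\beta+R)=0 .
\end{equation}
It is enough to solve $\iota_ed(h_0d\beta)=-\iota_edR$ with $\iota_e\beta=0$. An
entry of $z$ of degree $r$ contributes $\binom3{r-1}$ unknowns and
$\binom3{4-r}$ equations. So this is a square system with constant coefficients.
When $\eta(e)\neq0$, the map $\beta\mapsto\eta\ww\beta$ identifies the kernel of
its symbol at $\eta$ with the plane waves of $h_0$ with covector $\eta$. Since
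$h_0$ is unstable, some covector carries no wave, and then the same is true on an
open set. So the determinant of the symbol is a non-zero polynomial. A non-zero
scalar operator with constant coefficients is surjective on $\PP$, because its
transpose is multiplication by a non-zero polynomial on formal power series,
which is injective. The adjugate matrix now gives $\beta$.

Take $v_0=u_0e^{i\zeta\cdot y}$, with zero entries for the gauge potentials. By
(\ref{pw}), $Dv_0=0$ and $dw_0=0$. Suppose $v_0,\dots,v_l$ have been found with
$dw_l=0$. Since closed forms are exact, there is $\tilde v\in\PP$ with
$D\tilde v=w_l$. Solve (\ref{sol}) for
\[ R=h_0\tilde v+h_1v_l+\dots+h_{l+1}v_0 \]
and put $v_{l+1}=\tilde v+d\beta$. Then $Dv_{l+1}=w_l$ and $dw_{l+1}=0$, which
completes the induction.

\begin{thebibliography}{99}

\bibitem{peierls} R. E. Peierls, Proc. Roy. Soc. London A {\bf 214} (1952) 143.

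\bibitem{sharan} P. Sharan, {\em Covariant Extended Phase Space for Fields on
Curved Background}, arXiv preprint (January 2012).

\bibitem{krein} For the work of M. G. Krein and of I. M. Gelfand and V. B.
Lidskii see V. A. Yakubovich and V. M. Starzhinskii, {\em Linear Differential
Equations with Periodic Coefficients}, Wiley (1975), Ch.~III.

\bibitem{bs} A. N. Bernal and M. S\'anchez, Commun. Math. Phys. {\bf 257} (2005)
43.

\bibitem{whitham} G. B. Whitham, {\em Linear and Nonlinear Waves}, Wiley (1974).

\bibitem{baer} C. B\"ar, Commun. Math. Phys. {\bf 333} (2015) 1585.

\bibitem{rudin} W. Rudin, {\em Functional Analysis}, 2nd ed., McGraw-Hill (1991).

\bibitem{dewitt} B. S. DeWitt, {\em Dynamical Theory of Groups and Fields},
Gordon and Breach (1965).

\bibitem{bfr} R. Brunetti, K. Fredenhagen and P. L. Ribeiro, Commun. Math. Phys.
{\bf 368} (2019) 519.

\bibitem{bm} J. J. Benavides Navarro and E. Minguzzi, J. Math. Phys. {\bf 52}
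(2011) 112504.

\bibitem{fk} C. J. Fewster and C. K. M. Klein, {\em Coupled Proca theories:
Green-hyperbolicity, quantization and applications to polarization measurement},
arXiv:2511.11348.

\bibitem{chr} D. Christodoulou, {\em The Action Principle and Partial
Differential Equations}, Princeton University Press (2000).

\bibitem{fr} M. Forger and S. V. Romero, Commun. Math. Phys. {\bf 256} (2005)
375.

\bibitem{kh} I. Khavkine, Int. J. Mod. Phys. A {\bf 29} (2014) 1430009.

\bibitem{met} G. M\'etivier, {\em $L^2$ well posed Cauchy problems and
symmetrizability of first order systems}, arXiv:1310.4760.

\bibitem{ah} F. Abalos and D. Hilditch, {\em Strong hyperbolicity of second-order
PDEs via matrix pencils}, arXiv:2602.13223.

\bibitem{munz} C.-D. Munz, P. Omnes, R. Schneider, E. Sonnendr\"ucker and
U. Vo\ss, J. Comput. Phys. {\bf 161} (2000) 484.

\bibitem{arh} F. Abalos, O. Reula and D. Hilditch, {\em Hyperbolic extensions of
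constrained PDEs}, arXiv:2410.18286.

\bibitem{kr} \'A. D. Kov\'acs and H. S. Reall, Phys. Rev. D {\bf 101} (2020)
124003.

\bibitem{lm} P. D. Lax, Duke Math. J. {\bf 24} (1957) 627; S. Mizohata, J. Math.
Kyoto Univ. {\bf 1} (1961) 109.

\bibitem{horm} L. H\"ormander, Math. Ann. {\bf 140} (1960) 169.

\bibitem{gol} A. Golovnev, {\em Living with strongly hyperbolic interacting
ghosts}, arXiv:2612.30584.

\bibitem{taylor} M. E. Taylor, {\em Pseudodifferential Operators and Nonlinear
PDE}, Birkh\"auser (1991).

\bibitem{metbook} G. M\'etivier, {\em Para-differential Calculus and Applications
to the Cauchy Problem for Nonlinear Systems}, Edizioni della Normale (2008).

\end{thebibliography}

\end{document}
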